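\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\real}{\operatorname{Re}}

\title{Global stability and instability for a nonlocal approximation of travelling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlocal parabolic problem in a bounded interval that Arrieta, L\'opez-Fern\'andez and Zuazua use to compute a bistable travelling wave and its speed. They proved that its unique equilibrium is locally asymptotically stable if the interval is long. We prove that it attracts all solutions with values in $[0,1]$, uniformly and exponentially fast. This holds on long and on short intervals for every bistable nonlinearity, and on every interval for the Nagumo equation. For general nonlinearities a restriction on the length is necessary. We construct smooth examples in which the linearization has arbitrarily many complex eigenvalues with positive real part and generic solutions do not converge. This answers a question of the same authors.
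\end{abstract}

\noindent{\bf Key words.} travelling waves, freezing method, nonlocal equation, global stability, oscillatory instability.

\noindent{\bf AMS subject classifications.} 35K57, 35C07, 35B35, 35B40.

\section{Introduction}

This article is concerned with the approximation, in a fixed bounded interval, of the travelling waves of
\begin{equation}\label{line}
U_t=U_{xx}+f(U),\qquad x\in\bR,\quad t>0.
\end{equation}
The function $f\in C^1[0,1]$ is bistable: for some $\alpha\in(0,1)$,
\begin{equation}\label{bistable}
f(0)=f(1)=0,\quad f'(0),f'(1)<0,\quad f<0\ \text{in }(0,\alpha),\quad f>0\ \text{in }(\alpha,1).
\end{equation}
By \cite{FM}, there are a unique $c^*$ and a profile $\Phi_\infty$, unique up to translation, with
\[
\Phi_\infty''-c^*\Phi_\infty'+f(\Phi_\infty)=0,\qquad \Phi_\infty'>0,\qquad \Phi_\infty(-\infty)=0,\quad \Phi_\infty(+\infty)=1 .
\]
The wave $\Phi_\infty(x+c^*t)$ solves \eqref{line}, and $c^*$ has the sign of $m=\int_0^1f$.

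To compute this wave one needs a frame that moves with it, although $c^*$ is unknown. The freezing method of Beyn and Th\"ummler \cite{BT} lets the solution determine the speed of the frame through a phase condition. If the condition uses a template close to the wave, there is a local stability theory that includes truncation and discretization, see \cite{Th} and the survey \cite{BO}. A second condition in \cite{BT} minimizes the $L^2$ norm of the time derivative. It needs no template, so it can be used far from the wave.

Arrieta, L\'opez-Fern\'andez and Zuazua \cite{ALZ,ALZnote} analyzed the second condition and truncated the resulting equation to an interval of length $r$:
\begin{equation}\label{pb}
\left\{\begin{array}{l}
u_t=u_{xx}-c[u]\,u_x+f(u),\qquad 0<x<r,\quad t>0,\\[3pt]
u(0,t)=0,\quad u(r,t)=1,\quad u(\cdot,0)=u_0,
\end{array}\right.
\qquad c[u]=\frac{m}{\|u_x\|^2}.
\end{equation}
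Here $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(0,r)$. Note that $m=\langle f(u),u_x\rangle$; the speed called $\lambda$ in \cite{ALZ} is our $-c$. The initial data are taken in
\[
X=\{u_0\in H^1(0,r):\ u_0(0)=0,\ u_0(r)=1,\ 0\le u_0\le1\}.
\]
We use two results of theirs \cite[Proposition 4.8 and Theorem 4.10]{ALZ}, valid for every $r>0$. Each $u_0\in X$ gives a unique global solution, classical for $t>0$, that stays in $X$. And $X$ contains exactly one equilibrium $\Phi_r$. They also prove that, as $r\to\infty$, the speed $c_r=c[\Phi_r]$ tends to $c^*$ and suitable translates of $\Phi_r$ tend to $\Phi_\infty$.

The main theorem of \cite{ALZ}, Theorem 5.9, states that $\Phi_r$ is locally asymptotically stable when $r$ is large. It is obtained by comparing the linearized operator
\begin{equation}\label{L}
L_rw=w''-c_rw'+f'(\Phi_r)w+\frac{2c_r}{\|\Phi_r'\|^2}\langle\Phi_r',w'\rangle\,\Phi_r',\qquad w\in H^2\cap H^1_0(0,r),
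\end{equation}
with its limit on the whole line. Two questions remain. First, the theorem only covers data in an unspecified neighbourhood of $\Phi_r$, while the experiments in \cite[Section 6]{ALZ} converge from distant data. Second, it is asked in \cite[Remark 6]{ALZ} whether $L_r$ can have complex eigenvalues with positive real part on some interval. We know of no later progress on either question.

We address both. Theorem \ref{th:main} shows that $\Phi_r$ attracts all of $X$, uniformly and exponentially fast, in each of the following cases:
\begin{itemize}
\item $f$ is any function satisfying \eqref{bistable} and $r$ is large;
\item $f$ is any function satisfying \eqref{bistable} and $|m|r^2\le\log2$;
\item $f(u)=k\,u(1-u)(u-\alpha)$ is the Nagumo nonlinearity, with any $k>0$ and $\alpha\in(0,1)$, and $r>0$ is arbitrary.
\end{itemize}
Theorem \ref{th:unstable} shows that the same statement for all $f$ and all $r$ is false, even locally. There are smooth bistable $f$ for which $L_r$ has as many unstable complex eigenvalues as we wish, and for which the computed speed $c[u(t)]$ has no limit for generic $u_0\in X$. For a different nonlocal equation, a population model, oscillatory instability of a unique equilibrium was recently found by Lou and Xin \cite{LX} by semiclassical methods.

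No comparison principle or Lyapunov functional is available for \eqref{pb} in general, so we reduce the dynamics to a static problem. On solutions defined for all times, the level sets move, in the original frame, with speeds lying between the extreme values of $c[u]$. If these values differ, the two profiles at which they are attained satisfy differential inequalities in the phase plane. We show that two such profiles cannot occupy intervals of the same length.

Section \ref{sec:entire} carries out this reduction and Section \ref{sec:phase} treats the static problem. In Section \ref{sec:stab} we locate the spectrum of $L_r$ and prove global stability. Section \ref{sec:unst} contains the unstable examples, and Section \ref{sec:open} some open problems.

\section{Estimates for the entire solutions of problem \eqref{pb}}\label{sec:entire}

We begin with two symmetries. Passing from $u$ to $1-u(r-x,t)$ replaces $f$ by $-f(1-\cdot)$, so we assume from now on that $m\ge0$. Passing to $u(\lambda x,\lambda^2t)$ replaces $(f,r)$ by $(\lambda^2f,r/\lambda)$.

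As in \cite{FM2}, we describe an increasing profile by its slope as a function of the level $s\in[0,1]$. Integrals of such functions are taken over $[0,1]$ unless otherwise indicated. For the wave we write $\Phi_\infty'=P(\Phi_\infty)$. Then
\begin{equation}\label{P}
P'+\frac fP=c^*,\qquad P(0)=P(1)=0,\qquad c^*\!\int P=m,\qquad P\ge \frac dC,
\end{equation}
where $d(s)=\min\{s,1-s\}$. The last bound holds because the orbit of the wave joins two saddle points along eigendirections that are not horizontal.

In $X$ we have $\|u_x\|^2\ge1/r$, so that
\begin{equation}\label{cbound}
0\le c[u]\le mr.
\end{equation}
The parabolic $L^p$ estimates \cite{LSU} therefore bound $u_x$, and hence $c[u]$, in a H\"older norm for $t\ge1/2$. The Schauder estimates then bound $u$ in $C^{2+\beta,1+\beta/2}([0,r]\times[1,\infty))$ for some $\beta>0$, uniformly in $u_0\in X$.

Let $\cE$ be the set of \emph{entire solutions}, that is, solutions with values in $X$ defined for all $t\in\bR$. It is invariant under time shifts, and compact for $C^{2,1}$ convergence on compact subsets of $[0,r]\times\bR$. Moreover, if $u_n$ are solutions in $X$ and $t_n\to\infty$, a subsequence of $u_n(\cdot,t_n+\cdot)$ converges in this sense to an element of $\cE$.

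Our first lemma says that entire solutions are steeper than the wave. Comparison of steepness goes back to \cite{KPP}; the proof uses the two-point maximum principle, in the manner of \cite{AX}.

\begin{lemma}\label{lem:steep}
There is $k_0>0$ such that $u_x\ge\max\{k_0,P(u)\}$ for all $u\in\cE$.
\end{lemma}

\begin{proof}
The strong maximum principle and Hopf's lemma give $0<u<1$ for $0<x<r$, and $u_x>0$ at $x=0,r$. By compactness there is $\eps>0$ such that $u_x>P(u)$ within distance $\eps$ of the endpoints, for all $u\in\cE$ and all $t$. The function $\xi=\Phi_\infty^{-1}(u)-x$ satisfies $\xi_x=u_x/P(u)-1$ and, by \eqref{P},
\[
\xi_t=\xi_{xx}+a\,\xi_x+c^*-c[u],\qquad a=P'(u)(\xi_x+2)-c[u].
\]
For $0<x<x'<r$ put $Z=\xi(x,t)-\xi(x',t)$. Then
\[
Z_t=Z_{xx}+Z_{x'x'}+a(x,t)Z_x+a(x',t)Z_{x'} .
\]
Since $\xi_x>0$ near the endpoints, $Z$ does not decrease if $x$ and $x'$ are projected onto $[\eps,r-\eps]$. If the supremum of $Z$ over $x,x',t$ and $u\in\cE$ were positive, it would thus be attained at a point with $0<x<x'<r$. By the strong maximum principle, $Z$ would be a positive constant at that time. This is impossible, as $Z\to0$ when $x'\to x$. Hence $\xi_x\ge0$, that is, $u_x\ge P(u)$. In particular $u_x>0$ on $[0,r]$, and compactness gives $k_0$.
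\end{proof}

\begin{lemma}\label{lem:speed}
Let $u\in\cE$ and $W=(u_{xx}+f(u))/u_x$. Then
\[
\inf_{t\in\bR}c[u(t)]\le W\le\sup_{t\in\bR}c[u(t)].
\]
In particular, if $c[u(t)]$ is constant, then $u\equiv\Phi_r$.
\end{lemma}

\begin{proof}
If $\gamma'(t)=c[u(t)]$, the function $U(x,t)=u(x+\gamma(t),t)$ solves the equation in \eqref{line} in a moving interval. Both $U_t$ and $U_x$ solve $z_t=z_{xx}+f'(U)z$ and are locally in $W^{2,1}_p$ for all $p<\infty$. Their quotient is $W$, so in the variables of \eqref{pb}
\[
W_t=W_{xx}+aW_x,\qquad a=2u_{xx}/u_x-c[u].
\]
By Lemma \ref{lem:steep}, $W$ and $a$ are bounded. At $x=0,r$ we have $u_t=0$, that is, $W=c[u(t)]$. For $K>\sup|a|$ and $\eps>0$ small, $\psi=e^{-\eps(t-t_0)}(2e^{Kr}-e^{Kx})$ is a supersolution. Therefore $W\le\sup_tc[u(t)]+C\psi$ for $t\ge t_0$, with $C$ independent of $t_0$. Letting $t_0\to-\infty$ gives the upper bound, and the lower bound is obtained in the same way. The last assertion follows from $u_t=(W-c[u])u_x$.
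\end{proof}

\begin{definition}
Let $m>0$. An \emph{extremal pair of length $r$} consists of two positive functions $p_1,p_2\in C^1[0,1]$ such that, for some $0<\delta<c<c^*$ and $i=1,2$,
\begin{equation}\label{pair}
c-\delta\le W_i:=p_i'+\frac f{p_i}\le c,\qquad c\int p_1=(c-\delta)\int p_2=m,\qquad \int\frac1{p_i}=r .
\end{equation}
\end{definition}

\begin{proposition}\label{prop:reduction}
If $m=0$, or if $m>0$ and there is no extremal pair of length $r$, then $\cE=\{\Phi_r\}$.
\end{proposition}

\begin{proof}
Let $c$ and $c-\delta$ be the maximum and the minimum of $c[u(0)]$ over $u\in\cE$, attained at $u_1$ and $u_2$. If $\delta=0$, which is the case when $m=0$, we conclude by Lemma \ref{lem:speed}. Suppose $\delta>0$ and define $p_i$ by $\partial_xu_i(\cdot,0)=p_i(u_i(\cdot,0))$. Then $\int p_i=\|\partial_xu_i(\cdot,0)\|^2$ and $\int1/p_i=r$, and Lemma \ref{lem:speed} gives the bounds on $W_i$. Clearly $c-\delta>0$. By Lemma \ref{lem:steep}, $\int p_1>\int P$, so $c<c^*$. Thus $(p_1,p_2)$ is an extremal pair.
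\end{proof}

\section{The static problem in the phase plane}\label{sec:phase}

In this section $m>0$, and $C$ denotes positive constants that depend only on $f$. We first describe a family of reference orbits. We then compare an extremal pair with one of them, and use the comparison to exclude such pairs.

\subsection{Balanced orbits}

\begin{definition}
A \emph{balanced orbit} of speed $c\in(0,c^*)$ is a positive $Q\in C^1[0,1]$ with
\[
Q'+\frac fQ=c,\qquad Q(0)=Q(1).
\]
We associate with it the number $\theta=Q(1)$ and the increasing function $y(s)=\exp\big(-c\int_s^11/Q\big)$.
\end{definition}

Every positive solution of this differential equation on $[0,1]$ satisfies
\begin{equation}\label{balance}
c\int Q-m=\tfrac12\big(Q(1)^2-Q(0)^2\big),
\end{equation}
so it is balanced exactly when $c\int Q=m$; compare \cite[Lemma 4.9]{ALZ}. In particular, by Lemma \ref{lem:steep}, $\Phi_r'=Q(\Phi_r)$ for a balanced orbit of speed $c_r<c^*$ with $\int1/Q=r$.

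\begin{lemma}\label{lem:Q}
For each $c\in(0,c^*)$ there is a balanced orbit. Every balanced orbit satisfies
\begin{equation}\label{Qbounds}
Q>P,\qquad \frac{\theta+d}C\le Q\le C(\theta+d),\qquad \theta\int\frac1Q\le C .
\end{equation}
The function $Q/y$ is nondecreasing on $[0,\alpha]$, and
\begin{equation}\label{leftmass}
\int Q\,\frac{y(0)}y\ge\alpha\theta .
\end{equation}
If $\theta\le1$, then $c\ge1/C$ and $1-y(1-\theta)\ge1/C$.
\end{lemma}

\begin{proof}
Solve the equation backwards from $Q(1)=\theta>0$. We have
\[
(Q-P)'=c-c^*+\frac{f}{PQ}(Q-P).
\]
At the largest zero of $Q-P$ in $(0,1)$ this derivative would be negative, which is impossible. So $Q>P$ and $|Q'|\le c^*+\sup|f|/P\le C$. On $(0,\alpha)$ we have $(Q-P)'\le c-c^*$, so $Q$ extends to $[0,1]$ with $Q(0)\ge\alpha(c^*-c)$. The expression \eqref{balance} is continuous in $\theta$, negative for small $\theta$, and tends to $+\infty$ with $\theta$. Hence it vanishes for some $\theta$.

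For a balanced orbit, \eqref{Qbounds} follows from $|Q-\theta|\le Cd$ and $Q\ge d/C$. Next, $(Q/y)'=-f/(Qy)\ge0$ on $[0,\alpha]$, which gives \eqref{leftmass}. The last assertion follows from $c=m/\int Q$ and \eqref{Qbounds}.
\end{proof}

For the Nagumo equation we need the shape of $Q$. After scaling, this case is
\begin{equation}\label{nagumo}
f(s)=2s(1-s)(s-\alpha),\qquad P=s(1-s),\qquad c^*=1-2\alpha\in(0,1),\qquad m=c^*/6 .
\end{equation}
A tilde denotes reflection, so that $\tilde Q(v)=Q(1-v)$. We have $f=P(c^*-P')$ and $\tilde f=P(c^*+P')$. Also
\begin{equation}\label{fbounds}
f\le F:=\tfrac8{27},\qquad \tilde f(v)\ge2c^*v(1-v)^2\quad\text{for }0\le v\le\tfrac12 .
\end{equation}

\begin{lemma}\label{lem:shape}
Let $f$ be given by \eqref{nagumo} and let $Q$ be a balanced orbit.

(i) $\tilde Q\le Q$ on $[0,1/2]$, and $Q(1/2)>\theta$.

(ii) There are $0<s_1<s_2<1$, with $s_1\le1/2$, such that $Q$ is strictly increasing on $[0,s_1]$ and on $[s_2,1]$, and strictly decreasing on $[s_1,s_2]$. Moreover $c\max Q\le F$.

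(iii) $\{Q<\theta\}=(1-v_0,1)$, where $v_0<1/4$ and $v_0\le3\theta/2$. For $0\le\tau\le v_0/\theta$,
\begin{equation}\label{dip}
\tilde Q(\theta\tau)/\theta\ge1-c\big(\tau-\tfrac23\tau^2\big)\ge\tfrac58 .
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $z=(Q^2-P^2)/2$, so that $z'=cQ-c^*P$. The function $D=z-\tilde z=(Q^2-\tilde Q^2)/2$ vanishes at $0$ and $1/2$. It satisfies $D'=c(Q+\tilde Q)-2c^*P$ and
\[
D''=cc^*P\Big(\frac1{\tilde Q}-\frac1Q\Big)+P'\Big(c\frac P{\tilde Q}+c\frac PQ-2c^*\Big).
\]
Since $Q,\tilde Q>P$ and $c<c^*$, we have $D''<0$ at every point of $(0,1/2)$ where $D<0$. So $D$ has no negative minimum there, and $D\ge0$. Then $(z+\tilde z)'=c(Q-\tilde Q)\ge0$ on $[0,1/2]$. This gives $z(1/2)\ge\theta^2/2$, and so $Q(1/2)>\theta$.

(ii) The function $Q$ is analytic, $Q'(0)=Q'(1)=c>0$, and $\{Q'<0\}$ is not empty. At a critical point, $f=cQ>0$ and $Q''=-f'/Q$. If $(a,b)$ is a component of $\{Q'<0\}$, it follows that $a,b\in(\alpha,1)$ and $f'(a)\ge0\ge f'(b)$. Thus $[a,b]$ contains the maximum point of $f$, and the closure of $\{Q'<0\}$ is a single interval $[s_1,s_2]$. The only maximum point of $Q$ is $s_1$, so $s_1\le1/2$ by (i), and $cQ(s_1)=f(s_1)\le F$.

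(iii) By (i) and (ii), $\{Q<\theta\}=(1-v_0,1)$ with $v_0<1/2$. The mean of $Q$ over this set is at most $\int Q$. Integrating $QQ'=cQ-f$ over it and using \eqref{fbounds}, we find
\[
c^*v_0^2\big(1-\tfrac43v_0\big)<\int_0^{v_0}\tilde f=c\int_0^{v_0}\tilde Q\le v_0m=\frac{c^*v_0}6 .
\]
Since $v-\frac43v^2\ge\frac16$ on $[\frac14,\frac12]$, we get $v_0<1/4$. For $v\le v_0$ we then have $\int_0^v\tilde f\ge\frac23cv^2$ and $\tilde Q'\ge\tilde f/\theta-c$. Integration gives \eqref{dip}, and $\tilde Q(v_0)=\theta$ forces $v_0\le3\theta/2$.
\end{proof}

\subsection{Comparison of an extremal pair with a balanced orbit}

Let $(p_1,p_2)$ satisfy \eqref{pair}, and let $Q$ be a balanced orbit with the same speed $c$. Put $\eta_i=p_i-Q$ and $\zeta_i=(p_i^2-Q^2)/2$. Then
\begin{equation}\label{eta}
\eta_i'=\frac f{p_iQ}\,\eta_i-(c-W_i),\qquad \zeta_i'=c\eta_i-(c-W_i)p_i,\qquad 0\le c-W_i\le\delta .
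\end{equation}
Moreover $\int\eta_1=0<\int\eta_2$, and the equality of the lengths reads
\begin{equation}\label{Gamma}
\Gamma:=\int\Big(\frac1Q-\frac1{p_2}\Big)=\int\Big(\frac1Q-\frac1{p_1}\Big).
\end{equation}
We write $g=1/Q-1/p_2=G(Q,\zeta_2)$, where
\[
G(q,z)=q^{-1}-(q^2+2z)^{-1/2}.
\]
For $z\ge0$, $G$ is nonincreasing in $q$. It is increasing and concave in $z$, and $G(q,0)=0$.

\begin{lemma}\label{lem:pair}
(i) $\eta_2>0$ and $\eta_2(1)\ge\eta_2(0)$. In particular $\Gamma>0$.

(ii) There is $s_0\in(0,1)$ such that $\eta_1>0$ on $[0,s_0)$ and $\eta_1\le0$ on $[s_0,1]$. Also $\eta_1(s)\le\delta(1-s)$ for $s\ge\alpha$.

(iii) The number $B=\zeta_2(1)$ satisfies $\zeta_2\ge By$, $\;B\ge\alpha\theta\delta\;$ and $\;p_1^2-p_2^2\le2B$.

(iv) Let $J=\int\eta_1^+$, $H=\int_{s_0}^1(1/p_1-1/Q)$ and $y_0=y\,\mathbf 1_{(s_0,1]}$. Then
\begin{equation}\label{H}
\frac HJ\ge\frac{1-y_0(\sigma)}{\max_{[\sigma,1]}Q^2}\qquad\text{for every }\sigma\in[0,1].
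\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eta}, the function $\eta_i\exp\big(-\int_0^sf/(p_iQ)\big)$ is nonincreasing. So if $\eta_i$ is positive at a point, it is positive to the left of that point.

(i) Since $\int\eta_2>0$, we have $\eta_2(0)>0$. By \eqref{pair},
\begin{equation}\label{A}
A:=\zeta_2(1)-\zeta_2(0)=\int W_2p_2-m=\int(W_2-c+\delta)p_2\ge0 .
\end{equation}
As $Q(0)=Q(1)$, this gives $\eta_2(1)\ge\eta_2(0)>0$, and so $\eta_2>0$ everywhere.

(ii) The function $\eta_1$ has mean zero, and $\eta_1\not\equiv0$ because $\Gamma>0$. This gives $s_0$. For $\alpha\le s<s_0$ we have $\eta_1'\ge-\delta$ on $[s,s_0]$, so $\eta_1(s)\le\delta(s_0-s)$.

(iii) Since $\eta_2\le\zeta_2/Q$, \eqref{eta} gives $(\zeta_2/y)'\le-(c-W_2)p_2/y$. Hence $\zeta_2\ge By$ and
\[
\zeta_2(0)\ge\int(c-W_2)\,p_2\,\frac{y(0)}y .
\]
Adding \eqref{A} and using \eqref{leftmass}, we get $B\ge\delta\int p_2\,y(0)/y\ge\alpha\theta\delta$.

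Now let $p_1(s)>p_2(s)$. Since $p_1(1)<p_2(1)$, there is a first $b>s$ with $p_1(b)=p_2(b)$. On $[s,b]$ we have $W_1p_1\ge(c-\delta)p_2$, and therefore
\[
\tfrac12(p_1^2-p_2^2)(s)=\int_s^b(W_2p_2-W_1p_1)\le A\le B .
\]

(iv) For $s\ge s_0$ let $M(s)=\int_{s_0}^s|\eta_1|$, so that $M(1)=J$. By \eqref{eta},
\[
cM\le-\zeta_1\le Q|\eta_1|=QM'.
\]
Thus $M/y$ is nondecreasing and $M\le Jy$. The integral of $|\eta_1|$ over $[\max\{\sigma,s_0\},1]$ is then at least $J(1-y_0(\sigma))$. Since $1/p_1-1/Q\ge|\eta_1|/Q^2$ on $[s_0,1]$, \eqref{H} follows.
\end{proof}

\subsection{Nonexistence of extremal pairs}

\begin{proposition}\label{prop:long}
There is no extremal pair of length $r$ if $r$ is large enough.
\end{proposition}

\begin{proof}
Suppose there is one. Since $\int1/Q>r$, \eqref{Qbounds} gives $\theta\le C/r$. We derive incompatible bounds for $\Gamma/\delta$ from the two expressions in \eqref{Gamma}.

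\emph{Lower bound.} By Lemma \ref{lem:pair}(iii) and concavity, $g\ge(\delta/c^*)\,G(Q,\alpha c^*\theta y)$. At $s=1-\theta\tau$ we have $Q\le C\theta(1+\tau)$ and $y\ge e^{-C\tau}$. As $G(\theta q,\theta^2z)=G(q,z)/\theta$,
\begin{equation}\label{lower}
\frac\Gamma\delta\ge\frac1{c^*}\int_0^{1/\theta}G\Big(C(1+\tau),\frac{\alpha c^*e^{-C\tau}}\theta\Big)\,d\tau .
\end{equation}
When $\theta\to0$ the integrand increases to $1/(C(1+\tau))$, so the right-hand side tends to $+\infty$.

\emph{Upper bound.} Taking $\sigma=1-\theta$ in \eqref{H} and using Lemma \ref{lem:Q}, we get $H\ge2\kappa J/\theta^2$, with $\kappa>0$ depending only on $f$. Hence
\begin{equation}\label{upper}
\Gamma\le\int\frac{\eta_1^+}{Q^2}-\frac{2\kappa J}{\theta^2}.
\end{equation}
By \eqref{Qbounds} we can fix $K$, depending only on $f$, so that $Q^{-2}\le\kappa/\theta^2$ where $d\ge K\theta$. This set contributes at most $\kappa J/\theta^2$ to the integral. For small $\theta$, the interval $[1-K\theta,1]$ contributes at most $CK^2\delta$, by Lemma \ref{lem:pair}(ii).

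It remains to consider $[0,K\theta]$. Let $E=Q/y$, which is nondecreasing on $[0,\alpha]$. On that interval,
\[
(E\eta_1)'=-E\Big(\frac{f\eta_1^2}{p_1Q^2}+c-W_1\Big)\ge-\delta E .
\]
For $s\le\sigma\le\alpha$ we have $E(s)/E(\sigma)\ge E(0)/E(\sigma)\ge\theta/Q(\sigma)$, and consequently
\[
\frac{\theta}{Q(\sigma)}\,\eta_1^+(s)\le\eta_1^+(\sigma)+\delta\sigma .
\]
Let $K'>K$ and $\ell=\log\frac{1+K'}{1+K}$, and suppose $K'\theta\le\alpha$. Integrating over $\sigma\in[K\theta,K'\theta]$ gives
\[
\theta\ell\,\eta_1^+(s)\le C\big(J+\delta (K'\theta)^2\big)\qquad\text{for }s\le K\theta .
\]
Since $\int Q^{-2}\le C/\theta$, the interval $[0,K\theta]$ contributes at most $(C/\ell)(J/\theta^2+\delta K'^2)$, where $C$ does not depend on $K'$. Fix $K'$ so that $C/\ell\le\kappa$. Then \eqref{upper} gives $\Gamma\le C\delta$ for all small $\theta$. This contradicts \eqref{lower} when $r$ is large.
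\end{proof}

\begin{proposition}\label{prop:short}
There is no extremal pair of length $r$ if $mr^2\le\log2$.
\end{proposition}

\begin{proof}
Given a pair, put $p=(p_1+p_2)/2$, $\eta=p_2-p_1$ and $\hat c=c-\delta/2$. By \eqref{pair}, $\hat c\int\eta=\delta\int p$, and
\[
\rho:=(p\eta)'-\hat c\eta=(W_2-\hat c)p_2-(W_1-\hat c)p_1
\]
satisfies $|\rho|\le\delta p$. The lengths are equal, so $\eta(\sigma)=0$ for some $\sigma\in(0,1)$. Define
\[
R(s)=\exp\Big(-\hat c\int_0^s\frac1p\Big)\ \text{ for }s\le\sigma,\qquad R(s)=\exp\Big(\hat c\int_s^1\frac1p\Big)\ \text{ for }s>\sigma .
\]
By convexity, $\int1/p\le r$ and $\int p_1\ge1/r$. Hence $\hat c<mr$ and $0<R<2$. The function $(1-R)p\eta$ is continuous, vanishes at $0$ and $1$, and has derivative $\hat c\eta+(1-R)\rho$ for $s\ne\sigma$. Therefore $\delta\int p=\int(R-1)\rho<\delta\int p$, which is absurd.
\end{proof}

\begin{proposition}\label{prop:nagumo}
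If $f$ is given by \eqref{nagumo}, there is no extremal pair of any length.
\end{proposition}

\begin{proof}
Suppose there is one. We use the notation of Lemmas \ref{lem:shape} and \ref{lem:pair}.

\emph{Case 1: $s_0\le1-v_0$.} Let $\Omega=\{p_1>p_2\}\subset[0,s_0)$ and $D=1/p_2-1/p_1$. Since $\int D=0$,
\begin{equation}\label{case1}
\int_\Omega D\ge-\int_{s_0}^1D=H+\int_{s_0}^1g .
\end{equation}
By Lemma \ref{lem:pair}(i) and (iii), on $\Omega$ we have both
\[
D\le G(Q,B)\qquad\text{and}\qquad D\le(p_1-p_2)/Q^2 .
\]
Let $s\in\Omega$ with $s\le s_1$, and put $\sigma=1-s$. By Lemma \ref{lem:shape}(i) and (ii), $\max_{[\sigma,1]}Q\le Q(s)$. We average the two bounds with weights $y_0(\sigma)$ and $1-y_0(\sigma)$. Using \eqref{H}, and then $yG(Q,B)\le G(Q,By)\le g$, we obtain
\begin{align*}
D(s)&\le y_0(\sigma)\,G(Q(\sigma),B)+\frac HJ(p_1-p_2)(s)\\
&\le\big(g\,\mathbf 1_{(s_0,1]}\big)(1-s)+\frac HJ(p_1-p_2)(s).
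\end{align*}
If $s\in\Omega$ and $s>s_1$, then $s<1-v_0$, so $\max_{[s,1]}Q=Q(s)$. Now \eqref{H} with $\sigma=s$ gives $D(s)\le(H/J)(p_1-p_2)(s)$. Finally $H>0$, and $\int_\Omega(p_1-p_2)<J$ because $p_2>Q$. Integrating over $\Omega$ we contradict \eqref{case1}.

\emph{Case 2: $s_0>1-v_0$.} By \eqref{Gamma}, convexity and $\int\eta_1=0$,
\[
\Gamma\le\int\frac{\eta_1}{Q^2}=\int\eta_1\Big(\frac1{Q^2}-\frac1{\theta^2}\Big).
\]
The last integrand is nonpositive on $[0,1-v_0]$. On $(1-v_0,1)\subset(\alpha,1)$ we use Lemma \ref{lem:pair}(ii), \eqref{dip}, and the inequality $h^{-2}-1\le\frac{104}{25}(1-h)$ for $\frac58\le h\le1$. This gives
\begin{equation}\label{case2}
\Gamma\le\frac{104}{25}\,c\delta\int_0^{3/2}\Big(\tau^2-\frac23\tau^3\Big)d\tau=\frac{117}{100}\,c\delta\le\frac65\,c\delta .
\end{equation}

On the other hand, $\eta_2'\le Fg$ by \eqref{eta}. So the positive variation of $\eta_2$ is at most $F\Gamma$. The same holds for its negative variation, since $\eta_2(1)\ge\eta_2(0)$. Hence $\eta_2\le I+F\Gamma$, where $I=\int\eta_2$. With $q=\max Q$ we get
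\[
I=\int gQp_2\le\Gamma q\,(q+I+F\Gamma).
\]
By \eqref{pair}, $(c-\delta)I=\delta\int Q=\delta m/c$. In particular $(c-\delta)(q+I)\le cq\le F$. Multiplying the last display by $c(c-\delta)$ therefore yields
\[
\delta m\le\Gamma F^2\big(1+(c-\delta)\Gamma\big).
\]
By \eqref{case2} and $c<1$, we have $(c-\delta)\Gamma\le\frac3{10}$. Thus
\[
\frac{c^*}6=m\le\frac65\cdot\frac{64}{729}\cdot\frac{13}{10}\,c<\frac c7,
\]
which contradicts $c<c^*$.
\end{proof}

\section{Global asymptotic stability of the stationary solution}\label{sec:stab}

The previous sections give convergence to $\Phi_r$. To obtain an exponential rate we now study the spectrum of $L_r$. This operator has compact resolvent and generates an analytic semigroup, being a lower order perturbation of the Dirichlet Laplacian.

\subsection{The spectrum of the linearized operator}

The nonlocal term in \eqref{L} has rank one, so the eigenvalues solve a scalar equation, as in \cite{Fr} and \cite[Lemma 5.3]{ALZ}. We put that equation in a convenient form. Let
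\[
\phi=\Phi_r',\qquad c=c_r,\qquad N=\|\phi\|^2,\qquad b=2\phi'/\phi,\qquad \cA z=z''+(b-c)z'.
\]
If $\real\mu\ge0$ and $\cA z=\mu z$, then $\cA|z|^2\ge0$. By the maximum principle, the problem
\begin{equation}\label{z}
\cA z_\mu=\mu z_\mu,\qquad z_\mu(0)=z_\mu(r)=1,
\end{equation}
has a unique solution, and $|z_\mu|\le1$. It is holomorphic in $\mu$ for $\real\mu>0$. These facts hold for any real continuous $b$ and real $c$.

If $m>0$, let $Q$ be the balanced orbit of $\Phi_r$, and let $\chi$ be the unique solution of
\begin{equation}\label{chi}
Q\chi'+c\chi=Q^{-2},\qquad \chi(0)=\chi(1)=:\chi_0 .
\end{equation}
The equation can be written $(y\chi)'=yQ^{-3}$, and $\chi>0$. We set $T=\chi/\chi_0$.

\begin{lemma}\label{lem:char}
If $m=0$, all eigenvalues of $L_r$ have negative real part. If $m>0$, the following hold.

(i) A number $\mu$ with $\real\mu>0$ is an eigenvalue if and only if
\begin{equation}\label{char}
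\mu\int_0^r\phi^2=c\int_0^r(\phi^2)'z_\mu .
\end{equation}

(ii) If $\int Q\,|1-T|<\int Q$, all eigenvalues have negative real part.
\end{lemma}

\begin{proof}
We have $\phi''-c\phi'+f'(\Phi_r)\phi=0$. Hence, for $h\in H^2\cap H^1_0$,
\[
L_r(\phi h)=\phi\,\big(\cA h+\pi(h)\big),\qquad \pi(h)=\frac cN\int_0^r\phi^2h'=-\frac cN\int_0^r(\phi^2)'h .
\]
Let $\real\mu\ge0$. The operator $\mu-\cA$ with Dirichlet conditions is invertible. So $\mu$ is an eigenvalue exactly when $h=(\mu-\cA)^{-1}1$ satisfies $\pi(h)=1$. This is impossible if $m=0$. If $m>0$, (i) follows from $1-\mu h=z_\mu$ and $\phi(0)=\phi(r)$.

For (ii), suppose $\pi(h)=1$ and put $\psi=\phi^2h'$ and $\hat\chi=\chi(\Phi_r)$. Then
\[
\psi'-c\psi=-\phi^2z_\mu,\qquad c\int_0^r\psi=N,\qquad \hat\chi'+c\hat\chi=\phi^{-2}.
\]
Since $\hat\chi-\chi_0$ vanishes at both endpoints, integration by parts gives
\[
0=\int_0^rh'=\int_0^r\psi\,(\hat\chi'+c\hat\chi)=\int_0^r\phi^2z_\mu(\hat\chi-\chi_0)+\chi_0N .
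\]
As $|z_\mu|\le1$, we conclude that $\int Q=N\le\int Q\,|1-T|$.
\end{proof}

\begin{proposition}\label{prop:spectrum}
Let $m>0$. All eigenvalues of $L_r$ have negative real part if $r$ is large, if $mr^2\le\log2$, or if $f$ is given by \eqref{nagumo}.
\end{proposition}

\begin{proof}
We check the condition in Lemma \ref{lem:char}(ii). It holds in particular when $T<2$.

\emph{Long intervals.} Here $\theta\le C/r$. By Lemma \ref{lem:Q}, $\chi_0\ge\int_{1-\theta}^1yQ^{-3}\ge1/(C\theta^2)$. Integrating \eqref{chi}, we get
\[
\frac{y(0)}{y(s)}\le T(s)\le\frac{y(0)}{y(s)}+C\theta^2\int_0^s\frac{y(\sigma)}{y(s)}\,\frac{d\sigma}{Q(\sigma)^3}.
\]
Thus $T\le C$ by \eqref{Qbounds}. Let $K>1$ and $d(s)\ge K^2\theta$. For $\sigma\le K\theta$, Lemma \ref{lem:Q} gives $y(\sigma)/y(s)\le CK^{-1/C}$. Also $\theta^2\int_{K\theta}^sQ^{-3}\le CK^{-2}$. We can therefore fix $K$, depending only on $f$, so that $T\le1$ where $d\ge K^2\theta$. By \eqref{leftmass},
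\[
\int Q\,\big(1-|1-T|\big)=\int Q\min\{T,1\}-\int Q\,(T-1)^+\ge\alpha\theta-CK^4\theta^2 .
\]
This is positive for large $r$.

\emph{Short intervals.} The function $y\chi$ is strictly increasing. By \eqref{cbound}, $T<1/y(0)=e^{cr}\le e^{mr^2}\le2$.

\emph{The Nagumo equation.} Let $\sigma$ be a maximum point of $\chi$. We show that $T(\sigma)<2$, and may assume $0<\sigma<1$, so that $\chi'(\sigma)=0$. By \eqref{chi}, $(yQ\chi')'=y\,(Q^{-2})'$. Hence $yQ\chi'$ decreases on $[0,s_1]$ and increases strictly on $[s_1,s_2]$. In particular $\sigma\notin[s_1,s_2)$.

Suppose $\sigma<s_1$. On $[0,\sigma]$ we have $\chi'\ge0$, and so $c\chi_0\le c\chi\le Q^{-2}\le\tilde Q^{-2}$. On the same interval,
\[
\tilde Q\tilde\chi'=c\tilde\chi-\tilde Q^{-2}\le c(\tilde\chi-\chi_0),
\]
whence $\tilde\chi\le\chi_0\le\chi$. It follows that
\[
-\tilde\chi'=\frac{\tilde Q^{-2}-c\tilde\chi}{\tilde Q}\ge\frac{Q^{-2}-c\chi}Q=\chi'.
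\]
Integration gives $\chi(\sigma)\le2\chi_0-\tilde\chi(\sigma)<2\chi_0$.

Suppose $\sigma\ge s_2$. Then $v=1-\sigma<1/4$, and $Q$ increases to $\theta$ on $[\sigma,1]$. By \eqref{fbounds}, $cQ(\sigma)\ge f(\sigma)\ge c^*v$. Thus $c\int_\sigma^11/Q<1$ and $y(\sigma)>1/3$. By \eqref{dip}, $\theta^{-2}\ge\frac{25}{64}Q(\sigma)^{-2}=\frac{25}{64}c\chi(\sigma)$. Therefore
\[
\chi_0=y(\sigma)\chi(\sigma)+\int_\sigma^1\frac y{Q^3}\ge\Big(y(\sigma)+\frac{25}{64}\big(1-y(\sigma)\big)\Big)\chi(\sigma)>\frac{\chi(\sigma)}2 .\qedhere
\]
\end{proof}

\subsection{Convergence of all solutions}

We can now prove our main result, in which $m$ may have either sign.

\begin{theorem}\label{th:main}
Let $f\in C^1[0,1]$ satisfy \eqref{bistable}. There is $r_0=r_0(f)$ with the following property. Assume one of the conditions

(a) $r\ge r_0$;

(b) $|m|r^2\le\log2$;

(c) $f(u)=k\,u(1-u)(u-\alpha)$ with $k>0$, and $r>0$ is arbitrary.

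\noindent Then the spectrum of $L_r$ lies in $\{\real\mu<0\}$. Moreover, there are $C,\gamma>0$, depending only on $f$ and $r$, such that for every $u_0\in X$ the solution of \eqref{pb} satisfies
\[
\|u(t)-\Phi_r\|_{H^1(0,r)}+\big|c[u(t)]-c_r\big|\le Ce^{-\gamma t},\qquad t\ge1 .
\]
\end{theorem}

\begin{proof}
By the symmetries of Section \ref{sec:entire} we may assume $m\ge0$, and that \eqref{nagumo} holds in case (c) when $m>0$. The statement on the spectrum follows from Lemma \ref{lem:char} and Proposition \ref{prop:spectrum}. The map $u\mapsto f(u)-c[u]u_x$, with $f$ extended to a $C^1$ function on $\bR$, is $C^1$ from $\Phi_r+H_0^1$ to $L^2$. By the principle of linearized stability \cite[Theorem 5.1.1]{He}, the estimate holds for all $u_0$ in an $H^1$ neighbourhood $\mathcal V$ of $\Phi_r$.

By Propositions \ref{prop:reduction} and \ref{prop:long}--\ref{prop:nagumo}, $\cE=\{\Phi_r\}$. So if $u_n$ are solutions in $X$ and $t_n\to\infty$, then $u_n(t_n)\to\Phi_r$ in $C^2[0,r]$. Hence there is a time, independent of $u_0\in X$, at which every solution belongs to $\mathcal V$. Together with the uniform bounds for $t\ge1$, this proves the theorem.
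\end{proof}

\section{Unstable stationary solutions}\label{sec:unst}

We show that the restriction on $r$ in Theorem \ref{th:main} cannot be removed for general $f$. We choose the profile first and recover $f$ from it. For large speeds, \eqref{char} approaches an equation of delay type whose roots can be computed.

\begin{theorem}\label{th:unstable}
For every $r>0$ and every integer $n\ge1$ there is $f\in C^\infty[0,1]$ satisfying \eqref{bistable} such that:

(i) $L_r$ has at least $n$ pairs of nonreal conjugate eigenvalues with positive real part;

(ii) $\Phi_r$ is unstable in $X$, and for all $u_0$ in a residual subset of $X$, neither $u(t)$ nor $c[u(t)]$ has a limit as $t\to\infty$.
\end{theorem}

\begin{proof}
By scaling we may take $r=1$.

\emph{Step 1: the limit equation.} For $\omega\in L^1(0,1)$ consider the entire function
\[
D_\omega(\nu)=1-e^{-\nu}+\nu\int_0^1\omega(x)(1-e^{-\nu x})\,dx .
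\]
For $\omega=0$ it has simple zeros at $2\pi ij$. For $j\geq1$ we have $\int_0^1(1-x)e^{-2\pi ijx}dx=1/(2\pi ij)$. So for $\omega=\eps(1-x)$ the implicit function theorem gives zeros
\[
\nu_j=2\pi ij+\eps(1-\pi ij)+O(\eps^2),\qquad j=1,\dots,n .
\]
Fix $\eps>0$ so small that they are distinct and lie in the open first quadrant. By Hurwitz's theorem, having $n$ distinct zeros in this quadrant is preserved under perturbations that are small locally uniformly there.

We may thus replace $\eps(1-x)$ by a smooth positive function $\omega$, close to it in $L^1$, with $\omega(0)=\omega(1)=1$. For this $\omega$, integration by parts gives
\begin{equation}\label{limit}
D_\omega(\nu)=\nu\int_0^1\omega-\int_0^1\omega'e^{-\nu x}\,dx .
\end{equation}

\emph{Step 2: large speeds.} Let $b=\omega'/\omega$, let $c>2\max|b|$, and let $z_\mu$ solve \eqref{z} with these coefficients. Let $\nu$ range in a compact subset of $\{\real\nu>0\}$, and put $Z=z_{c\nu}-e^{-\nu x}$. Then $Z(0)=0$, $|Z|\le2$, and
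\[
|\cA Z-c\nu Z|=|(\nu^2-b\nu)e^{-\nu x}|\le K,
\]
with $K$ independent of $c$. Hence $\cA|Z|^2\ge-4K$. Since $\cA x\le-c/2$ and $\cA e^{cx/2}\le0$, the maximum principle gives
\[
|Z(x)|^2\le\frac{8Kx}c+4e^{c(x-1)/2}.
\]
By \eqref{limit}, the holomorphic function
\begin{equation}\label{Delta}
\nu\longmapsto\nu\int_0^1\omega-\int_0^1\omega'z_{c\nu}
\end{equation}
converges to $D_\omega$ as $c\to\infty$, locally uniformly in $\{\real\nu>0\}$. Fix $c$ so large that it has $n$ distinct zeros in the open first quadrant.

\emph{Step 3: the nonlinearity.} With $c$ fixed and $\omega=\exp\int_0^xb$, the function \eqref{Delta} depends continuously on $b$ in the $L^1$ norm, by continuous dependence for linear differential equations. At present $b<c/2$ and $\int_0^1b=0$. We modify $b$ in small neighbourhoods of $0$ and $1$, and restore its mean with a small multiple of a fixed interior bump. In this way we keep $n$ zeros in the quadrant and obtain a smooth $b$ such that, for some $x_1\in(0,1)$,
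\[
\int_0^1b=0,\quad b(0)=b(1)=2c,\quad b'(0),b'(1)>0,\quad b>2c\ \text{in }(0,x_1),\quad b<2c\ \text{in }(x_1,1).
\]
Let $\phi=\theta\exp(\frac12\int_0^xb)$, with $\theta>0$ chosen so that $\int_0^1\phi=1$. Put $\Phi(x)=\int_0^x\phi$ and define $f\in C^\infty[0,1]$ by
\[
f(\Phi)=c\phi-\phi'=\phi\,(c-b/2).
\]
Then $f'(0)=-b'(0)/2$ and $f'(1)=-b'(1)/2$, and \eqref{bistable} holds with $\alpha=\Phi(x_1)$. Since $\phi(0)=\phi(1)$, we have $m=c\|\phi\|^2$. So $c[\Phi]=c$ and $\Phi$ is the equilibrium of \eqref{pb}. As $\phi^2=\theta^2\omega$, each zero $\nu$ of \eqref{Delta} gives a root $\mu=c\nu$ of \eqref{char}. This proves (i).

\emph{Step 4: generic solutions.} We use the classical invariant cone argument. Extend $f$ smoothly with compact support, and let $S$ be the time-one map, which is $C^1$ on $\Phi_r+H^1_0$. The operator $DS(\Phi_r)=e^{L_r}$ is compact. By (i) there are an invariant splitting $H_0^1=E^+\oplus E^-$ with $E^+\neq\{0\}$, an equivalent norm $|\cdot|$, and numbers $a>a'>1$, such that
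\[
|e^{L_r}w|\ge a|w|\ \text{ on }E^+,\qquad |e^{L_r}w|\le a'|w|\ \text{ on }E^-.
\]
Every operator close enough to $e^{L_r}$ maps the open cone $\cC=\{|w^+|>|w^-|\}$ into itself, and multiplies $|w^+|$ by at least $a'$ there. Take a small closed ball $\cB$ about $\Phi_r$ such that this applies to all averages of $DS$ over segments in $\cB$. The sets
\[
X_j=\{u_0\in X:\ S^iu_0\in\cB\ \text{for all }i\ge j\},\qquad j\ge0,
\]
are closed. If $u_0,v_0\in X_j$, then $S^{j+1}v_0-S^{j+1}u_0\notin\cC$, since otherwise the difference of the two orbits would grow geometrically.

Suppose $X_j$ has an interior point $u_0$ relative to $X$. We can take $u_0$ smooth, with $0<u_0<1$ in $(0,1)$. Differentiating in a direction $w\in C_c^\infty(0,1)$ gives
\begin{equation}\label{notcone}
DS^{j+1}(u_0)w\notin\cC\qquad\text{for all }w\in C_c^\infty(0,1).
\end{equation}
The linearization along the solution $u$ issued from $u_0$ is
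\[
w_t=w_{xx}-c[u]w_x+f'(u)w-2c[u]\,\|u_x\|^{-2}\langle u_{xx},w\rangle\,u_x ,
\]
and $u$ is bounded in $H^2$. So solutions $\psi$ of the adjoint equation, with time reversed, satisfy $\|\psi_t-\psi_{xx}\|\le C\|\psi\|_{H^1}$ and Dirichlet conditions. By the backward uniqueness theorem \cite{BaT}, such a solution vanishes identically if it vanishes at the final time. Hence $DS^j(u_0)C_c^\infty$ is dense in $L^2$.

Now $DS(S^ju_0)$ extends continuously from $L^2$ to $H^1_0$, and maps $\cC$ into $\cC$. The preimage of $\cC$ is therefore a nonempty open subset of $L^2$. This contradicts \eqref{notcone}.

Thus every $X_j$ is nowhere dense. For $j=0$ this shows that $\Phi_r$ is unstable. The data whose solutions converge to $\Phi_r$ lie in the meagre set $\bigcup_jX_j$. Finally, if $u(t)$ has a limit, so does $c[u(t)]$. And if $c[u(t)]$ has a limit, every limit of time shifts $u(\cdot,t_n+\cdot)$ with $t_n\to\infty$ equals $\Phi_r$ by Lemma \ref{lem:speed}, so that $u(t)\to\Phi_r$. This proves (ii).
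\end{proof}

\section{Open problems}\label{sec:open}

For a given bistable $f$, the lengths at which global stability fails lie in a compact subset of $(0,\infty)$. There are none for the Nagumo nonlinearity, and there are some for the functions of Theorem \ref{th:unstable}. We have no characterization of the nonlinearities for which there are none, and we do not know whether linear stability of $\Phi_r$ always implies global stability.

In the unstable examples, eigenvalues cross the imaginary axis as $r$ varies. This suggests Hopf bifurcations, but we have not proved that periodic solutions exist. It would also be useful to have versions of Theorem \ref{th:main} for other boundary conditions and for discretizations of \eqref{pb}.

\begin{thebibliography}{99}

\bibitem{AX} B.~Andrews and C.~Xiong, \emph{Gradient estimates via two-point functions for elliptic equations on manifolds}, arXiv:1808.09615.

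\bibitem{ALZ} J.~M. Arrieta, M.~L\'opez-Fern\'andez and E.~Zuazua, \emph{Approximating travelling waves by equilibria of non local equations}, Asymptot. Anal. 78 (2012), no.~3. Statements are numbered as in arXiv:1101.3454.

\bibitem{ALZnote} J.~M. Arrieta, M.~L\'opez-Fern\'andez and E.~Zuazua, \emph{On a nonlocal moving frame approximation of traveling waves}, C. R. Math. Acad. Sci. Paris 349 (2011), 753--758.

\bibitem{BaT} C.~Bardos and L.~Tartar, \emph{Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines}, Arch. Rational Mech. Anal. 50 (1973), 10--25.

\bibitem{BO} W.-J. Beyn and D.~Otten, \emph{Computation and stability of waves in equivariant evolution equations}, arXiv:1810.12168.

\bibitem{BT} W.-J. Beyn and V.~Th\"ummler, \emph{Freezing solutions of equivariant evolution equations}, SIAM J. Appl. Dyn. Syst. 3 (2004), 85--116.

\bibitem{FM} P.~C. Fife and J.~B. McLeod, \emph{The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Rational Mech. Anal. 65 (1977), 335--361.

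\bibitem{FM2} P.~C. Fife and J.~B. McLeod, \emph{A phase plane discussion of convergence to travelling fronts for nonlinear diffusion}, Arch. Rational Mech. Anal. 75 (1981), 281--314.

\bibitem{Fr} P.~Freitas, \emph{A nonlocal Sturm--Liouville eigenvalue problem}, Proc. Roy. Soc. Edinburgh Sect. A 124 (1994), 169--188.

\bibitem{He} D.~Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{KPP} A.~Kolmogorov, I.~Petrovskii and N.~Piskunov, \emph{\'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique}, Bull. Univ. \'Etat Moscou S\'er. A 1 (1937), 1--25.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LX} Y.~Lou and M.-Z. Xin, \emph{Stability and instability of the unique positive steady state for a nonlocal population equation}, arXiv:2610.02620.

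\bibitem{Th} V.~Th\"ummler, \emph{The effect of freezing and discretization to the asymptotic stability of relative equilibria}, J. Dynam. Differential Equations 20 (2008), 425--477.

\end{thebibliography}

\end{document}
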